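\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Disj}{\mathsf{Disj}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\one}{\overline{1}}
\newcommand{\eb}{\overline{e}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\paragraphA}[1]{\medskip\noindent{\bf #1}}

\title{A Short Proof of the Peer-to-Peer Lower Bound\\ for Multi-Party Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ros\'en and Urrutia proved that the $k$-player, $n$-bit Disjointness function has randomized
communication complexity $\Omega(kn)$ in their peer-to-peer model, provided that $n=\Omega(k)$.
We give a short, self-contained proof. It rests on one observation: the effect of flipping a
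player's bit is the expectation of a bounded function of that player's local view, and this function
does not depend on the bits that the others hold in the same coordinate. Two applications of this fact
replace the reduction to $\AND$, its secret-sharing protocol, and all the lemmas on Hellinger distance.
The proof also removes the condition $n=\Omega(k)$: for all $k\ge2$ and $n\ge1$, error
$\epsilon<\frac12$ requires $(1-2\epsilon)^2(k-1)n/144$ bits.
\end{abstract}

\section{Introduction}

In the Disjointness problem each of $k$ players holds a subset of an $n$-element set, and the players
must decide whether some element belongs to all the subsets. For two players the randomized
communication complexity is $\Theta(n)$~\cite{KS,Raz,BJKS}. For more players the answer depends on how
they communicate. Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV} proved a bound of
$\Omega(kn)$ when all messages pass through a coordinator and $k=\Omega(\log n)$. Chattopadhyay and
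Mukhopadhyay~\cite{CM} simplified parts of that proof, extended it to all $k$, and treated the function
Tribes as well.

When the players talk to each other directly, these results lose a factor of $\log k$, the cost of
telling a coordinator where each message should go. Ros\'en and Urrutia~\cite{RU} defined an
asynchronous peer-to-peer model and recovered this factor. Their main theorem (Theorem~6.5 of the full
version) states that, for any fixed error $\epsilon<\frac12$, Disjointness requires $\Omega(kn)$ bits
when $n=\Omega(k)$. This is the theorem that we reprove.

\paragraphA{Information theoretic proofs.}
The proofs in~\cite{BEOPV,CM,RU} follow the plan of Bar-Yossef, Jayram, Kumar and
Sivakumar~\cite{BJKS}. They turn the given protocol into a protocol for a function with one or two
coordinates, and then analyze the new protocol with Hellinger distance. Both stages are laborious in the
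peer-to-peer setting. In~\cite{RU} the first stage has two pairs of players deal out the missing
coordinates by secret sharing, and one must account for the information in these extra messages. The second
stage uses several forms of rectangularity, two diagonal lemmas and a localization lemma. The case $k=3$
is deduced separately from the two-party bound.

\subsection{Our techniques and contributions}

We prove (Theorem~\ref{thm:main}) that for all $k\ge2$, $n\ge1$ and $0\le\epsilon<\frac12$,
\[
\CC^\epsilon(\Disj_k^n)\ \ge\ \frac{(1-2\epsilon)^2}{144}\,(k-1)\,n ,
\]
even if only one player has to output the answer. We use no earlier communication lower bound. The only
outside facts are the textbook ones listed in the appendix.

We fix the coins and analyze the given protocol directly. Consider one coordinate of the input. The
\emph{influence} of player $i$ is the statistical distance by which the transcript, together with some
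side information, changes when the bit of player $i$ is flipped. It depends on the bits of the other
players in this coordinate. Lemma~\ref{lem:key} says that when those bits change, the influence changes by at most
the distance by which the \emph{local} view of player $i$ changes. We apply the lemma twice.
\begin{enumerate}
\item If all the others hold $1$, player $i$ is influential, since its bit decides the answer. The lemma
implies that, for any two players, at least one remains influential when the other holds~$0$.
\item Suppose that $i$ is influential when a single other player holds $0$. The lemma implies that either
$i$ reveals its bit also when the remaining bits are random, or $i$ can tell these two situations apart.
\end{enumerate}
In both cases a constant amount of information crosses the links of player $i$, and the chain rule adds
this up over the coordinates.

We also shorten the treatment of the model. Describing a transcript by one local condition per player
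gives rectangularity in a few lines. Bounding conditional rather than unconditional entropies avoids the
additive loss of order $k^2$ that is responsible for the condition $n=\Omega(k)$ in~\cite{RU}.

\paragraphA{Ideas taken from earlier work.}
The input distribution is the one in~\cite{RU}, which derives from~\cite{BEOPV,CM}. The two information
terms that we bound are those of the switched information cost of~\cite{BEOPV}, and the two steps above
have Hellinger counterparts in~\cite{BEOPV,RU}. Conditioning on a prefix of one variable and a suffix of
another is a standard device~\cite{BBCR}; the book~\cite{RY} combines it with Pinsker's inequality for
two-party Disjointness. The closest precedent for Lemma~\ref{lem:key} is due to Kamath, Price and
Woodruff~\cite{KPW}. For a promise problem in the blackboard model, they interpret statistical distance as
the probability that a player looks at its bit. Lemma~\ref{lem:rect} is a form of Kahn's determinacy
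principle~\cite{Kahn}. Our contribution is the local form of Lemma~\ref{lem:key}, and the fact that it
carries out both steps on the original protocol, with the same side information for all players.

\paragraphA{Organization.}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:tools} proves the two properties of it that
we need. Section~\ref{sec:disj} proves the lower bound. Section~\ref{sec:concl} lists open questions.

\section{Peer-to-peer protocols}\label{sec:model}

\paragraphA{Notations.}
Let $[k]=\{1,\dots,k\}$ and $(u)_+=\max(u,0)$. The input is a $k\times n$ Boolean matrix $x$. Player $i$
holds the row $x_i$, and $x_{-i}$ denotes the other rows. Superscripts index columns, as in $x^t$ and
$x_i^{<t}$. As in~\cite{RU},
\[
\Disj_k^n(x)=\bigvee_{t=1}^n\bigwedge_{i=1}^k x_i^t .
\]
Juxtaposition of random variables denotes a tuple.

\subsection{The model}

Each ordered pair of players is joined by a first-in first-out link. A \emph{step} of a player is one of
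the following: send a bit on an outgoing link; read the next bit from a chosen incoming link, waiting
for it if necessary; or halt, possibly with an output. The next step of a player is determined by its input,
its private coins, the public coins, and the bits it has read so far. A bit that is sent need not be read.

An \emph{execution} is a finite interleaving of the players' steps in which every bit is sent before it is
read and every player halts. A protocol must have an execution for every input and every value of the
coins. Its cost is the maximum total number of bits sent. It \emph{$\epsilon$-computes} $f$ if, on every
input $x$, player $1$ outputs $f(x)$ with probability at least $1-\epsilon$. The least cost of such a protocol
is $\CC^\epsilon(f)$.

\subsection{Comparison to the original formulation}

In~\cite{RU} a player works in local rounds. In each round it sends self-delimiting messages, and then
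either halts or waits for one message from each player in a set determined by its view. All players must
halt on all inputs and coins. Such a protocol has the above form, at the same cost: a player sends its
messages bit by bit, and reads the awaited messages in the order of their senders, each up to its end.
Requiring all players to output the answer can only increase the cost. Our lower bound therefore applies to
every protocol of~\cite{RU}.

\section{Two tools for peer-to-peer protocols}\label{sec:tools}

In this section the protocol is deterministic. The \emph{transcript} $\tau$ of an execution lists, for each
link, the string of bits that were \emph{read} from it. The \emph{local transcript} $\tau_i$ is the part of
this list that concerns the links into and out of player $i$.

\subsection{Rectangularity}

Given $x_i$ and $\tau_i$, run player $i$ alone on $x_i$, with the incoming strings of $\tau_i$ placed on its
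incoming links. We say that $x_i$ \emph{fits} $\tau_i$ if in this solo run the player reads exactly these
strings, halts, and sends on each outgoing link a string that begins with the corresponding string
of $\tau_i$.

\begin{lemma}\label{lem:rect}
An execution on $x$ has transcript $\tau$ if and only if $x_i$ fits $\tau_i$ for every player $i$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that every $x_i$ fits $\tau_i$. We show by induction along the execution that
each player follows its solo run. Only the values of the bits read need checking. Suppose that $j$ reads
the $\ell$-th bit of the link from $i$. It does so in its solo run too, so $\tau$ has an $\ell$-th bit on
this link. Player $i$ sent its $\ell$-th bit on the link earlier, while following its own solo run, so the
two bits are equal. Since all players halt, they complete their solo runs, and the transcript is $\tau$.
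\end{proof}

It follows that all executions on $x$ have the same transcript, denoted $\Pi(x)$, and that each player takes
the same steps in all of them.

\subsection{Entropy and communication}

Let $c_i(x)$ be the number of bits sent on the links into and out of player $i$ on input $x$.

\begin{lemma}\label{lem:code}
For any random input $X$, with $\Pi=\Pi(X)$, both $H(\Pi_i\mid X_i)$ and $H(\Pi_i\mid X_{-i})$ are at most
$\Exp[c_i(X)]$.
\end{lemma}

\begin{proof}
Let $S$ be either $\{i\}$ or the set of all the other players, and fix the inputs of $S$. A decoder
recovers $\Pi_i(x)$ from a binary string as follows. It simulates the players of $S$, always advancing the
lowest-numbered one that has not halted and is not waiting on an empty link inside $S$. When this player
reads from outside $S$, the next bit of the string gives the value read. When it sends a bit out of $S$,
the next bit of the string tells whether that bit is ever read. The decoder stops when all of $S$ has halted.

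Encode $x$ by the answers that are true of an execution on $x$. The simulated steps are then steps of that
execution. The decoder never gets stuck, because the earliest step of $S$ in the execution that has not yet
been simulated is always available. So it recovers $\Pi_i(x)$, using at most $c_i(x)$ bits. As the decoder
finds the end of the string by itself, the code is prefix-free. Apply Shannon's bound, and average over the
inputs of $S$.
\end{proof}

\begin{remark}
Although we do not need it below, this already gives the other communication bound of~\cite{RU}, for bitwise
parity. Take $X$ uniform, and fix the coins so that player $1$ errs with probability at most
$\epsilon<\frac12$. For $i\ne1$, the decoder finds the output from $X_{-i}$ and $\Pi_i$, and so guesses $X_i$
with error at most $\epsilon$. Fano's inequality, applied to each bit, gives
$\Exp[c_i(X)]\ge H(\Pi_i\mid X_{-i})\ge(1-h(\epsilon))n$, where $h$ is the binary entropy. The cost is thus
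at least $(1-h(\epsilon))(k-1)n/2$.
\end{remark}

\section{The lower bound for Disjointness}\label{sec:disj}

To make the output part of the transcript, we add a player $0$ with no input, who reads one bit from
player $1$ and halts. Just before halting, player $1$ sends it a bit telling whether the output is $1$.
Until the proof of Theorem~\ref{thm:main} we consider an arbitrary deterministic protocol extended in this
way. Player indices range over $[k]$.

\paragraphA{Input distribution.}
The distribution $\mu$ generates a column together with two auxiliary variables. Choose a bit $M$ with
$\Pr[M=1]=\frac13$ and, independently, a uniform $Z\in[k]$. Player $Z$ gets $0$. The other players all get
$1$ if $M=1$, and get independent fair bits if $M=0$. Under $\mu^n$ the triples $(X^t,M^t,Z^t)$ are
independent copies of this, and $M,Z$ denote the whole vectors. We use three properties.
\begin{enumerate}
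\item[(i)] Every column contains a $0$.
\item[(ii)] Given $M^t$ and $Z^t$, the bits of column $t$ are independent.
\item[(iii)] Given $Z^t=z\ne i$, the pair $(M^t,X_i^t)$ is uniform on $\{(0,0),(0,1),(1,1)\}$.
\end{enumerate}

\subsection{The influence of a player}

Fix a column $t$. For $y\in\{0,\frac12,1\}^k$, \emph{experiment $y$} draws the other columns and their
auxiliary variables from $\mu$, and draws the bits of column $t$ independently with $\Pr[X_j^t=1]=y_j$.
Define the global view and the local views by
\[
V=(\Pi,\,X^{<t},\,M^{>t},\,Z^{>t}),\qquad V_i=(\Pi_i,\,X_i^{<t},\,M^{>t},\,Z^{>t}).
\]
Let $\Delta(y,y')$ be the statistical distance between the distributions of $V$ in experiments $y$ and $y'$.
Define $\Delta_i(y,y')$ in the same way with $V_i$. Since $V_i$ is a function of $V$, we have
$\Delta_i\le\Delta$. If $y_i\in\{0,1\}$, let $y^{\oplus i}$ be $y$ with entry $i$ flipped, and define the
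\emph{influence} of player $i$ at $y$ by
\[
d_i(y)=\Delta(y,y^{\oplus i}).
\]

\begin{lemma}\label{lem:key}
If $y_i=y'_i\in\{0,1\}$, then
\[
\text{\rm(a)}\quad d_i(y)=\Delta_i(y,y^{\oplus i}),\qquad\qquad
\text{\rm(b)}\quad d_i(y)\le d_i(y')+\Delta_i(y,y').
\]
\end{lemma}

\begin{proof}
Condition on $(X^{<t},M^{>t},Z^{>t})$. By (ii) the rows are now independent, and the distribution of $X_j$
is determined by $y_j$ and $(X_j^{<t},M^{>t},Z^{>t})$. By Lemma~\ref{lem:rect}, the probability that $V=v$
in experiment $y$ therefore factors as
\[
P_y(v)=p(v)\prod_{j=1}^k q_j(y_j,v_j).
\]
Here $q_j(y_j,v_j)$ is the conditional probability that $X_j$ fits the local transcript in $v_j$. The
factor $p(v)$ accounts for the conditioning and for player $0$, and does not depend on $y$.

Let $b=y_i$, and define
\[
s(v_i)=\left(1-\frac{q_i(1-b,v_i)}{q_i(b,v_i)}\right)_+\in[0,1],
\]
with $s(v_i)=0$ if the denominator vanishes. Flipping entry $i$ changes only the factor $q_i$, so
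$(P_y(v)-P_{y^{\oplus i}}(v))_+=P_y(v)\,s(v_i)$. Summing over $v$ gives
\[
d_i(y)=\Exp\nolimits_y[s(V_i)].
\]
The same formula holds for $y'$, with the same function $s$, which proves (b). Moreover,
$P_y\ge P_{y^{\oplus i}}$ on the event $s(V_i)>0$, and $P_y\le P_{y^{\oplus i}}$ outside it. This event thus
attains the distance $d_i(y)$. It depends only on $V_i$, which proves (a).
\end{proof}

Let $\one$ be the all-ones vector. Let $\eb_i$ be $\one$ with a zero in entry $i$, and let $\eb_{i,z}$ be
$\one$ with zeros in entries $i$ and $z$. Let $a_{i,z}$ have $1$ in entry $i$, $0$ in entry $z$, and
$\frac12$ elsewhere.

\begin{lemma}\label{lem:two}
For $i\ne z$ and $a=a_{i,z}$,
\begin{align}
d_i(\one)&\le d_i(\eb_z)+d_z(\eb_i),\label{eq:pair}\\
d_i(\eb_z)&\le\Delta_i(a,a^{\oplus i})+\Delta_i(a,\eb_z).\label{eq:switch}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:key}(b), with $y=\eb_i$ and $y'=\eb_{i,z}$, gives
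\[
d_i(\one)=d_i(\eb_i)\le d_i(\eb_{i,z})+\Delta(\eb_i,\eb_{i,z})=d_i(\eb_z)+d_z(\eb_i).
\]
For~\eqref{eq:switch}, apply (b) with $y=\eb_z$ and $y'=a$, and then apply (a) to $d_i(a)$.
\end{proof}

\subsection{Information and communication complexity of $\Disj_k^n$}

We now let $t$ vary, and write $V_i^t$ and $d_i^t$ to show the dependence on it.

\begin{lemma}\label{lem:info}
For $(X,M,Z)\sim\mu^n$ and every $i\in[k]$,
\[
\frac1{6k}\sum_{t=1}^n\sum_{z\ne i}d_i^t(\eb_z)^2\ \le\ 2\Exp[c_i(X)].
\]
\end{lemma}

\begin{proof}
Fix $t$ and condition on $Z^t=z\ne i$. By (iii), the pair $(M^t,X_i^t)$ takes the values $(0,0)$, $(0,1)$,
$(1,1)$ with probability $\frac13$ each. Conditioning on these values gives the experiments $a^{\oplus i}$,
$a$, $\eb_z$ respectively, where $a=a_{i,z}$. In particular, $X_i^t$ is a fair bit given $M^t=0$, and $M^t$
is a fair bit given $X_i^t=1$. Each of these two conditions has probability $\frac23$. By Pinsker's
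inequality in the form~\eqref{eq:pinsker}, and then by~\eqref{eq:switch},
\begin{align*}
I(X_i^t;V_i^t\mid M^t,Z^t=z)+I(M^t;V_i^t\mid X_i^t,Z^t=z)
&\ge\tfrac13\left(\Delta_i(a,a^{\oplus i})^2+\Delta_i(a,\eb_z)^2\right)\\
&\ge\tfrac16\,d_i^t(\eb_z)^2 .
\end{align*}
Averaging over $z$ and summing over $t$, we see that the left side of the lemma is at most
\[
\sum_t I(X_i^t;V_i^t\mid M^tZ^t)+\sum_t I(M^t;V_i^t\mid X_i^tZ^t).
\]
Since the columns are independent, we may move the side information in $V_i^t$ to the condition, and add
further variables from the other columns there, without decreasing either term. The chain rule then gives
\begin{align*}
\sum_t I(X_i^t;V_i^t\mid M^tZ^t)&\le\sum_t I(X_i^t;\Pi_i\mid X_i^{<t}MZ)=I(X_i;\Pi_i\mid MZ),\\
\sum_t I(M^t;V_i^t\mid X_i^tZ^t)&\le\sum_t I(M^t;\Pi_i\mid M^{>t}X_iZ)=I(M;\Pi_i\mid X_iZ).
\end{align*}
By (ii), $X_i$ and $X_{-i}$ are independent given $MZ$. So the first quantity is at most
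$I(X_i;\Pi_i\mid X_{-i}MZ)\le H(\Pi_i\mid X_{-i})$. The second is at most $H(\Pi_i\mid X_i)$.
Lemma~\ref{lem:code} bounds each entropy by $\Exp[c_i(X)]$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k\ge2$, $n\ge1$ and $0\le\epsilon<\frac12$,
\[
\CC^\epsilon(\Disj_k^n)\ \ge\ \frac{(1-2\epsilon)^2}{144}\,(k-1)\,n .
\]
\end{theorem}

\begin{proof}
Take a protocol of cost $C$ that $\epsilon$-computes $\Disj_k^n$, and let $\gamma=1-2\epsilon$. Note that
$C\ge1$, since the answer depends on the input of player $2$.

For any column $t$, the value of $\Disj_k^n$ is $1$ in experiment $\one$, and by (i) it is $0$ in experiment
$\eb_i$. The probability of output $1$ is therefore larger in the first experiment than in the second by at
least $\gamma$. Fix all coins, public and private, so that this gap is still at least $\gamma$ on average
over $(t,i)$. Add player $0$ to the resulting deterministic protocol. The transcript now shows whether the
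output is $1$, so the average of $d_i^t(\one)$ over $(t,i)$ is at least $\gamma$.

By~\eqref{eq:pair}, the average of $d_i^t(\eb_z)$ over the $nk(k-1)$ triples $(t,i,z)$ with $i\ne z$ is at
least $\gamma/2$. The average of its square is then at least $\gamma^2/4$. Every bit sent has two endpoints,
and one extra bit goes to player $0$, so $\sum_{i=1}^kc_i(x)\le2C+1$. Summing Lemma~\ref{lem:info} over $i$
gives
\[
\frac{nk(k-1)}{6k}\cdot\frac{\gamma^2}{4}\ \le\ 2(2C+1)\ \le\ 6C. \qedhere
\]
\end{proof}

For fixed $\epsilon$ the bound is tight up to a constant factor. All players can send their inputs to
player $1$, who sends back the answer, for a total of $(k-1)(n+1)$ bits.

\section{Conclusions and open problems}\label{sec:concl}

The proof uses the model only through two facts: the event $\Pi=\tau$ is a conjunction of local conditions,
and a local transcript is cheap to describe from either side of its links. It thus applies to any model
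with these two properties. We have not revisited the result of~\cite{RU} on the randomness needed for
private computation.

Two questions remain. Our argument loses a factor of $(1-2\epsilon)^2$; can this be improved to
$1-2\epsilon$? And, as Ros\'en and Urrutia ask, what can be proved when a player may react to whichever
message arrives first? In that setting the order of arrival carries information, and the proofs of
Section~\ref{sec:tools} no longer apply.

\appendix
\section{Facts from information theory}

The following facts are standard; see~\cite{CT}. Entropy is measured in bits.

\paragraphA{Entropy and mutual information.}
Shannon's bound says that a random string $W$ with values in a prefix-free set satisfies $H(W)\le\Exp[|W|]$.
The chain rule is $I(A;BC\mid D)=I(A;B\mid D)+I(A;C\mid BD)$. If $A$ and $B$ are independent given $D$, it
yields
\[
I(A;C\mid D)\le I(A;BC\mid D)=I(A;C\mid BD).
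\]
This is the rule by which variables enter the condition in Lemma~\ref{lem:info}. Fano's inequality says that
if a bit $B$ can be guessed from $W$ with error at most $\epsilon\le\frac12$, then $H(B\mid W)\le h(\epsilon)$.

\paragraphA{Statistical distance.}
The statistical distance between distributions $P$ and $Q$ is
\[
\|P-Q\|=\sum_v(P(v)-Q(v))_+=\max_E\,(P(E)-Q(E)).
\]
The expectations under $P$ and $Q$ of a function with values in $[0,1]$ differ by at most $\|P-Q\|$.
Pinsker's inequality bounds the Kullback--Leibler divergence: $D(P\,\|\,Q)\ge2\|P-Q\|^2$.

Let $B$ be a fair bit, let $W$ have distribution $Q_b$ given $B=b$, and let $Q=(Q_0+Q_1)/2$. Then
$I(B;W)$ is the average of the two divergences $D(Q_b\,\|\,Q)$, and $\|Q_b-Q\|=\frac12\|Q_0-Q_1\|$. Hence
\begin{equation}\label{eq:pinsker}
I(B;W)\ \ge\ \tfrac12\,\|Q_0-Q_1\|^2 .
\end{equation}

\end{document}
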